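\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[OT2,T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{selfour}{Theorem~\ref{thm:four}}
\newtheorem*{seltwo}{Theorem~\ref{thm:two}}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\df}{def}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
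\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bm}{\mathbf{m}}
\allowdisplaybreaks

\title[Selmer groups in the $(2,8)$-torsion family]{Moments of $4$-Selmer groups of elliptic curves with $\Z/2\Z\times\Z/8\Z$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2018, Chan--Hanselman--Li stated that the average size of the $2$-Selmer group tends to infinity for elliptic curves over $\Q$ with torsion subgroup $\Z/2\Z\times\Z/8\Z$. We prove that, on the contrary, even the $4$-Selmer group has bounded average size in this family. More precisely, for every real $\kappa\ge1$, the $\kappa$-th moment of its size up to height $N$ has order of magnitude $(\log N)^{4^\kappa+4^{1-\kappa}-5}$. The moments of the $2$-Selmer group are covered by a theorem of Koymans--Smith on constant Galois modules. The $4$-torsion is not constant, and we treat it by averaging a second descent.
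\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over $\Q$ with torsion subgroup $\Z/2\Z\times\Z/8\Z$. By \cite[Section 2]{CHL}, it has a model
\[E:y^2=x(x+S^4)(x+T^4),\qquad S=2ab,\quad T=b^2-a^2,\]
for a unique pair of coprime integers $0<a<b$ of opposite parity. Following \cite{CHL}, we call $b$ the \emph{height} of $E$, and we call these curves the \emph{$(2,8)$-torsion family}. Let $\cA_N$ be the set of pairs with $b\le N$, so that $|\cA_N|\asymp N^2$. We write $\E_N$ and $\P_N$ for averages and proportions over $\cA_N$.

Chan, Hanselman and Li \cite[Theorem 6.2]{CHL} proved a central limit theorem for the logarithm of a Tamagawa ratio in this family. They deduced \cite[Theorem 6.3]{CHL} that $\E_N(|\Sel_2(E)|)\to\infty$. The deduction replaces the mean of the ratio by the mean of a log-normal approximation, which a central limit theorem does not justify. The logarithm to base $2$ behaves like a difference of Poisson variables with means $2\log\log N$ and $4\log\log N$. The mean of the ratio therefore has order $(\log N)^{2(2-1)+4(1/2-1)}=1$.

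Lower bounds for Selmer groups in torsion families were later obtained by Chan--Verzobio \cite{CV} and Phillips \cite{Phi}. For the $(2,8)$-torsion family, \cite[Theorem 1.1]{CV} gives growth of the second moment, but not of the first. Building on \cite{KPS}, Koymans and Smith \cite[Theorems 1.3 and 2.7]{KS} then showed that Tamagawa ratios determine the order of magnitude of Selmer moments when the Galois module is constant in the family. This applies to $E[2]$. It does not apply to $E[4]$, because
\[\Q(E[4])=\Q\big(\sqrt{-1},\sqrt{a^4-6a^2b^2+b^4}\big).\]
Through the inequality $|\Sel_4|\le|\Sel_2|^2$, it gives $\E_N(|\Sel_4(E)|)\ll(\log N)^3$.

\subsection*{Main Results}
We determine the order of magnitude of every positive moment of the size of the $4$-Selmer group. The result is unconditional.

\begin{selfour}
For every real $\kappa\geq1$, we have
\[\E_N\left(|\Sel_4(E)|^\kappa\right)\asymp_\kappa(\log N)^{4^\kappa+4^{1-\kappa}-5}.\]
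In particular, the average size of the $4$-Selmer group is bounded in the $(2,8)$-torsion family, and every moment of order greater than $1$ tends to infinity.
\end{selfour}

For $\kappa=1$, this says that $4^{\rk E(\Q)}|\Sha(E)[4]|$ has bounded average. The theorem confirms the moments predicted by \cite[Heuristic 2.3]{KS} for the varying module $E[4]$. Along the way we recover the correct form of \cite[Theorem 6.3]{CHL}. It follows from the theory in \cite{KS}, and we do not claim it as new.

\begin{seltwo}
For every real $\kappa\geq1$, we have
\[\E_N\left(|\Sel_2(E)|^\kappa\right)\asymp_\kappa(\log N)^{2^{\kappa+1}+2^{2-\kappa}-6}.\]
\end{seltwo}

The main difficulty comes from curves for which most of the bad primes divide $S$, or most divide $T$. For these we must bound the $2$-Selmer group of an isogenous curve with only one rational point of order $2$. This group is governed by a pairing of the kind studied by Cassels \cite{Cas2} and Fisher \cite{Fis}, closely related to the R\'edei symbol. A single large prime can affect every entry of the pairing, so the large primes cannot be discarded as they are in \cite{KPS,KS}. Instead, we express the entries through coefficients of dihedral cusp forms at $a^4-6a^2b^2+b^4$, and show that these cancel.

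For the divisor function along $a^4+b^4$, a power saving was obtained by Leung and Pandey \cite{LP}, using the two-dimensional delta method of \cite{LRV}. Our estimate follows their outline, in which the dual sum involves roots of cubic forms. We replace the delta method by Jutila's circle method \cite{Jut}, with factorable moduli as in Munshi \cite{Mun}. Similar cuspidal sums were bounded by a sieve in Woo's work on Ch\^atelet surfaces \cite{Woo}.

Two natural statements are not proved here. We do not show that the bounded averages converge. We also do not bound the average size of $\Sel_{2^n}(E)$ for $n\ge3$. For that, our approach would need Proposition~\ref{prop:cusp} for Artin representations of dimension greater than $2$.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} describes the isogenies and the bad primes, and Section~\ref{sec:background} lists the results we quote. Section~\ref{sec:descent} carries out the two descents. Section~\ref{sec:averages} contains the analytic estimates, and Section~\ref{sec:proofs} proves the theorems. Throughout, $N$ is large, and implied constants may depend on fixed parameters such as $\kappa$. We write $\tau$ for the divisor function, $\omega$ for the number of prime divisors, and $[m/p]\in\F_2$ for the additive Legendre symbol.

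\section{Preliminaries on the \texorpdfstring{$(2,8)$}{(2,8)}-torsion family}\label{sec:prelim}

\subsection{The isogenous curves}
Put $R=a^2+b^2$ and $D=T^2-S^2$. Then
\[R^2=S^2+T^2,\qquad T^4-S^4=R^2D,\qquad T\pm S=(b\pm a)^2-2a^2.\]
The integers $S,T,R,T+S,T-S$ are pairwise coprime. Primes dividing $R$ are $1\bmod4$, and primes dividing $D$ are $\pm1\bmod8$. By Fermat's theorem on $x^4-y^4=w^2$, neither $D$ nor $-D$ is a square.

The isogeny with kernel generated by $(0,0)$ is
\[\phi_0:E\to E_0,\qquad E_0:y^2=x(x-D^2)(x-R^4).\]
Let $\phi_3$ be the isogeny from $E_0$ with kernel generated by $(D^2,0)$. Put $(U,V)=(S,T)$ if $j=1$ and $(U,V)=(T,S)$ if $j=2$, and let $\Delta=V^2-U^2=\pm D$. The isogeny with kernel generated by $(-V^4,0)$ is
\[\phi_j:E\to E_j,\qquad E_j:y^2=x(x+\vartheta^2)(x+\bar\vartheta^2),\qquad \vartheta,\bar\vartheta=V^2\pm R\sqrt\Delta.\]

\subsection{The bad primes}
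We assign a \emph{type} to each prime $p\ge11$. It is $0$ if $p\nmid STRD$, and otherwise it is given by the following table.
\[\begin{array}{|c|l|l|c|}
\hline
\text{Type }i&\text{Condition}&\text{Primes}&(p+1)\pi_i(p)\\ \hline
1&p\mid S&\text{all}&2\\
2&p\mid T&\text{all}&2\\
3&p\mid R&1\bmod4&2\\
4&p\mid D&1\bmod8&4\\
5&p\,\|\,D&7\bmod8&4-4/p\\
6&p^2\mid D&7\bmod8&4/p\\ \hline
\end{array}\]
Here $\pi_i(p)$ is the proportion of points $(a:b)\in\P^1(\Z/p^2\Z)$ of type $i$. It is zero outside the listed class of primes, and $\pi_0(p)\ge1-10/(p+1)$. Let $n_i$ be the number of primes of type $i$, and put
\begin{gather*}
t_0=n_3+n_4-n_1-n_2,\\
t_1=n_1-n_2-n_3-n_4-n_5,\qquad t_2=n_2-n_1-n_3-n_4-n_5,\\
t_3=n_3-n_4-n_1-n_2,\qquad t_4=n_4-n_3-n_1-n_2.
\end{gather*}
At most one of $t_0,t_1,t_2$ is positive.

\section{Background}\label{sec:background}

\subsection{The Selmer Group and the Tamagawa Ratio}
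For isogenies $\varphi:X\to X'$ and $\varphi':X'\to X''$ of elliptic curves over $\Q$, the sequence
\begin{equation}\label{eq:exact}
\Sel_\varphi(X)\to\Sel_{\varphi'\varphi}(X)\to\Sel_{\varphi'}(X')
\end{equation}
is exact, and the first map has kernel of order at most $\deg\varphi'$. The \emph{Tamagawa ratio}
\[\cT(\varphi)=\prod_{v}\frac{|X'(\Q_v)/\varphi X(\Q_v)|}{|X(\Q_v)[\varphi]|}\]
is multiplicative under composition. Each local factor is bounded above and below in terms of $\deg\varphi$.

\begin{theorem}[Cassels, \cite{Cas}]\label{thm:cassels}
We have
\[\frac{|\Sel_\varphi(X)|}{|\Sel_{\hat\varphi}(X')|}=\frac{|X(\Q)[\varphi]|}{|X'(\Q)[\hat\varphi]|}\,\cT(\varphi).\]
\end{theorem}

In particular, $|\Sel_n(X)|\gg_n\cT(\varphi)$ if $\deg\varphi=n$.

\subsection{Sieves and Character Sums}
We use the fundamental lemma of the sieve \cite[Chapter 6]{Opera}, the Siegel--Walfisz theorem, and the following bilinear estimate.

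\begin{theorem}[Friedlander--Iwaniec, \cite{FI}, Lemma 2]\label{thm:bilinear}
If $\alpha_m,\beta_n$ are bounded by $1$ and supported on odd integers, then
\[\sum_{m\le X}\sum_{n\le X'}\alpha_m\beta_n\leg mn\ll XX'\min(X,X')^{-1/6}(\log 3XX')^{7/6}.\]
\end{theorem}

\section{Computing Selmer groups}\label{sec:descent}

\subsection{The first descent}
For $X:y^2=(x-e_1)(x-e_2)(x-e_3)$, we identify $H^1(X[2])$ with the triples $(\delta_1,\delta_2,\delta_3)$ of square classes with product $1$. The Kummer map is given by $\delta_i=x-e_i$.

\begin{lemma}\label{lem:local}
Let $p$ be odd, and let $e_i\in\Z_p$ be distinct with $e_2\equiv e_3\not\equiv e_1\bmod p$. If $e_2-e_1$ is a square, the Kummer image of $X(\Q_p)$ is $\{\delta_1=1\}$. Otherwise it consists of the triples in which $\delta_1$ is a unit and $v_p(\delta_2)\equiv v_p(e_2-e_3)[\delta_1/p]\bmod2$.
\end{lemma}
\begin{proof}
The image and the stated sets have order $4$, so it suffices to prove an inclusion. By continuity, we may ignore the $2$-torsion points. If $x\notin e_2+p\Z_p$, then $(x-e_2)(x-e_3)$ is a square, so $\delta_1=1$, and $v_p(\delta_2)$ is even. If $x\in e_2+p\Z_p$, then $\delta_1=e_2-e_1$. When this is a nonsquare, $(x-e_2)(x-e_3)$ is a nonsquare of even valuation. Its two factors then have valuations of the same parity, and the smaller of these is $v_p(e_2-e_3)$.
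\end{proof}

To disjoint sets of odd primes $I_1,I_2,I_3$ and a subset $J\subset I_3$, we attach a symmetric matrix $M$ over $\F_2$ indexed by $I_1\cup I_2\cup I_3$. We put $M_{pq}=M_{qp}=[p/q]$ for $p\in I_i$ and $q\in I_j$ with $i<j$, and $M_{pp}=1$ for $p\in J$. All other entries are zero. Let $h_1,h_2,h_3,h_4$ be the sizes of $I_1,I_2,I_3\setminus J,J$, and put
\begin{align*}
\mu(M)&=\max(0,\ h_1-h_2-h_3-h_4,\ h_2-h_1-h_3-h_4,\ h_3-h_1-h_2),\\
\df(M)&=\max(0,\ \dim\ker M-\mu(M)).
\end{align*}
We use the two matrices formed from the primes of the following types.
\[\begin{array}{|c|c|c|c|c|c|}
\hline
&I_1&I_2&I_3&J&\mu\\ \hline
M&1&2&3,4,5&5&\max(0,t_0,t_1,t_2)\\
M_0&1,2&3&4&\text{none}&\max(0,-t_0,t_3,t_4)\\ \hline
\end{array}\]
Set $Z=1+n_6+\df(M)+\df(M_0)$.

\begin{lemma}\label{lem:first}
We have $\log_2\cT(\phi_j)=t_j+O(1+n_6)$ for $0\le j\le3$, and
\[\dim\Sel_2(E)\le\mu(M)+O(Z),\qquad\dim\Sel_2(E_0)\le\mu(M_0)+O(Z).\]
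For $j=1,2$, every element of $\Sel_{\phi_j}(E)\subset\Q^\times/\Q^{\times2}$ is a square at the primes of types $3-j,3,4,5$.
\end{lemma}
\begin{proof}
Order the roots as $(-T^4,-S^4,0)$ for $E$ and as $(0,D^2,R^4)$ for $E_0$. At $p\in I_i$, the two roots other than $e_i$ are congruent. The first case of Lemma~\ref{lem:local} holds for types $1$ to $4$. The second holds for type $5$, where the difference of the congruent roots has valuation $1$ for $E$ and $2$ for $E_0$.

For the isogeny with kernel generated by $(e_i,0)$, the local condition is the subgroup $\delta_i=1$ of the Kummer image, and the local factor of $\cT$ is half its order. For types $1$ to $4$, this order is $4$ if $p\in I_i$ and $1$ otherwise. For type $5$, it is $1$ for $\phi_1,\phi_2$ and $2$ for $\phi_0,\phi_3$. This proves the first and last assertions.

Now consider the $2$-Selmer elements that are locally trivial at $\infty,2,3,5,7$ and at the primes of type $6$. They have the form $(m_2m_3,m_1m_3,m_1m_2)$, where $m_i$ is a product of distinct primes in $I_i$. Require also that each $m_i\equiv1\bmod4$. The resulting subspace has codimension $O(1+n_6)$. By Lemma~\ref{lem:local} and quadratic reciprocity, the indicator vector of the primes dividing $m_1m_2m_3$ lies in the kernel of the matrix.
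\end{proof}

\subsection{The second descent}\label{sec:second}
Fix $j\in\{1,2\}$, and put
\[z=N^{1/(\log\log N)^2},\qquad Y=Z+\#\{p>z:p\mid STRD\}.\]
Let $W$ be the set of positive squarefree $z$-smooth divisors $d\equiv1\bmod8$ of $U$ that are squares modulo every odd prime $p\le z$ dividing $VRD$. Let $W^*$ consist of those $d\in W$ that are squares modulo every prime dividing $D$. Both are subgroups of $\Q^\times/\Q^{\times2}$. For odd $p\mid U$, let $r_p\in\Z_p$ be the square root of $\Delta$ with $r_p\equiv R\bmod p$.

Let $d\in W^*\setminus\{1\}$ and $F=\Q(\sqrt d)$. We define an idele $\beta$ of $F$ with norm $\Delta$ as follows.
\begin{itemize}
\item If $v=\infty$ or $v\mid2D$, then $F_v\cong\Q_v^2$, and we take $\beta_v=(\Delta,1)$. At $\infty$, the first coordinate is the one with $\sqrt d>0$.
\item If $p\mid U$ is odd, we take $\beta_p=r_p$.
\item Every other prime is unramified in $F$, and we take a unit of norm $\Delta$.
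\end{itemize}
By the Hasse norm theorem, there is $\eta\in F$ with $\Nm\eta=\Delta$. By Hilbert's Theorem 90, $\eta/\beta=\gamma/\bar\gamma$ for an idele $\gamma$. For an idele $c$ of $\Q$, let $\chi_e(c)=\prod_v(c_v,e)_v$ be the product of Hilbert symbols. For $e\in W^*$, define
\[\langle d,e\rangle=\leg Re\chi_e(\Nm\gamma),\qquad\langle1,e\rangle=1.\]
Other choices of $\eta$ and $\gamma$ multiply $\Nm\gamma$ by a rational number and a square, so they give the same value. The symbol is a character in $e$. Put
\[\cK=\{d\in W^*:\langle d,e\rangle=1\text{ for all }e\in W^*\}.\]

\begin{lemma}\label{lem:second}
We have $|\Sel_2(E_j)|\le2^{O(Y)}|\Sel_{\hat\phi_j}(E_j)|\,|\cK|$.
\end{lemma}
\begin{proof}
We identify $H^1(\Q,E_j[2])$ with the square classes of $\Q(\sqrt\Delta)$, with Kummer map $x+\vartheta^2$. The map $\Sel_2(E_j)\to\Sel_{\phi_j}(E)$ in \eqref{eq:exact} is then the norm. Consider the classes $\xi\in\Sel_2(E_j)$ that are locally trivial at $\infty,2,3,5,7$, at the primes of type $6$, and at the bad primes greater than $z$. They form a subgroup of index $2^{O(Y)}$, so it suffices to show that their norms lie in $\cK$.

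By Lemma~\ref{lem:first}, the norm of such a $\xi$ is represented by some $d\in W^*$, and we may assume $d\ne1$. Write $\xi=x+y\sqrt\Delta$ with $x^2-\Delta y^2=dw^2$. Then $y\ne0$, and we can take $\eta=(x+w\sqrt d)/y$. Let $e\in W^*$. We compare $(\Nm\gamma_v,e)_v$ with $(2y,e)_v$. Both are $1$ where $e$ is a local square.

Let $p\mid U$ be odd. The embedding $\sqrt\Delta\mapsto r_p$ makes $\vartheta$ a unit and $\bar\vartheta$ divisible by $p$. Lemma~\ref{lem:local} with $e_1=-\vartheta^2$ shows that $x+yr_p$ is a nonzero square. We can take $\gamma_p=\eta+r_p$, which has norm $2r_p(x+yr_p)/y$. Hence
\[(\Nm\gamma_p,e)_p=(2y,e)_p\leg Rp^{v_p(e)}.\]

Any remaining place at which $e$ is not a square is a prime $p\nmid2UD$ that is either good or greater than $z$. There $d,e,\Delta$ are units, and $\xi$ has even valuation above $p$. So
\[t=\min(v_p(x),v_p(y))=\min(v_p(x),v_p(w))\]
is even. At some prime above $p$, the valuation of $\eta=\beta\gamma/\bar\gamma$ is $t-v_p(y)$. Thus $v_p(\Nm\gamma_p)\equiv v_p(y)\bmod2$, and the two symbols agree.

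Hilbert reciprocity now gives $\chi_e(\Nm\gamma)=\leg Re$, so $d\in\cK$.
\end{proof}

\subsection{The symbol and Hecke characters}\label{sec:hecke}
Let $d,e>1$ be distinct squarefree integers that are $1\bmod8$, and let $F=\Q(\sqrt d)$. Let $\mathcal U$ be the group of ideles of $F$ that are totally positive, are units at all primes, and are $1\bmod p$ for $p\mid de$. The next lemma is a case of Tate's lifting theorem for projective representations.

\begin{lemma}
There is a character $\Psi$ of the finite group $\mathbb A_F^\times/F^\times\mathcal U$ such that $\Psi(\gamma/\bar\gamma)=\chi_e(\Nm\gamma)$ for all ideles $\gamma$.
\end{lemma}
\begin{proof}
The formula defines a quadratic character on the ideles of norm $1$. It extends as required if it is trivial on each such idele of the form $fu$, with $f\in F^\times$ and $u\in\mathcal U$. Here $\Nm f$ is positive and a unit everywhere, so $\Nm f=\Nm u=1$. The character is trivial on $f$ by reciprocity. It is trivial on $u_2$ and $u_\infty$ because $e$ is a square there. For $p\nmid2de$, we have $u_p=\gamma_p/\bar\gamma_p$ with $\gamma_p$ a unit. For $p\mid de$, the element $u_p$ lies in a pro-$p$ group of elements of norm $1$, and $p$ is odd. So the character is trivial on these components too.
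\end{proof}

Fix such a $\Psi$ for each pair $d,e$. Let $\lambda(n)=\lambda_{d,e}(n)$ be the sum of $\Psi$ over the ideals of $F$ of norm $n$ that are prime to $de$. If $p=\fp\bar\fp$ is prime to $2de$, then $\Psi(\bar\fp)=\leg ep\Psi(\fp)$. So for $p\nmid2de$,
\begin{equation}\label{eq:lambda}
\lambda(p^i)=(i+1)\Psi(\fp)^i\ \text{ if }\leg dp=\leg ep=1,\qquad\lambda(p)=0\ \text{ otherwise}.
\end{equation}
Write $|D|=D_0D_1$, where $D_0$ is the $z$-smooth part.

\begin{lemma}\label{lem:K}
There are numbers $\zeta_{d,e}$ of modulus $1$, which depend on $(a,b)$ only through its class modulo $\operatorname{lcm}(d,e)$ and the sign of $D$, such that
\[|\cK|\le3\tau(D_1)+\frac1{|W|\tau(D_0)}\sum_{\substack{d,e\in W\setminus\{1\}\\ d\ne e}}\zeta_{d,e}\lambda_{d,e}(|D|)\]
whenever $D_1$ is squarefree.
\end{lemma}
\begin{proof}
Put $\zeta_{d,e}=\leg Re\Psi_\infty((\Delta,1))\prod_{p\mid de}\Psi_p(R)$. By \eqref{eq:lambda}, the summand vanishes unless $d,e\in W^*$. In that case $\chi_e(\Nm\gamma)=\Psi(\beta)^{-1}=\Psi(\beta)$. Multiplying the local components of $\Psi(\beta)$ and using \eqref{eq:lambda}, we find that the summand is $\tau(|D|)\langle d,e\rangle$. By orthogonality,
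\[|W^*|\,|\cK|=\sum_{d,e\in W^*}\langle d,e\rangle,\]
and at most $3|W^*|$ pairs have $d=1$, $e=1$ or $d=e$. Multiply by $\tau(D_1)/|W|$, and use $|W^*|\le|W|\le\tau(D_1)|W^*|$.
\end{proof}

\section{Averages over the family}\label{sec:averages}

\subsection{The types of the primes}
A \emph{pattern} $\sigma$ assigns a type to each prime $p\ge11$, with finitely many types nonzero. Let $|\sigma|$ be the product of the primes of nonzero type. Let $\sigma^y$ be the pattern obtained by changing the type of every $p>y$ to $0$. A positive function on patterns is \emph{$K$-regular} if changing the type of one prime changes it by a factor of at most $K$.

Each pair in $\cA_N$ has a pattern. We write $\P$ and $\E$ for the model in which the primes up to $2^{\lceil\log_2N\rceil}$ have independent types with probabilities $\pi_i(p)$, and larger primes have type $0$. The next lemma is a form of the method of Erd\H os, Shiu and Nair--Tenenbaum \cite{NT}; compare \cite[Section 3]{KS}.

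\begin{lemma}\label{lem:transfer}
If $G$ is $K$-regular, then $\E_N(G)\asymp_K\E(G)$.
\end{lemma}
\begin{proof}
Let $u_0\ge10$ be a large absolute constant. Let $y\le N^{1/u_0}$, and let $\rho=\rho^y$ be a pattern with $|\rho|\le N^{1/5}$. Fix a primitive class of $(a,b)$ modulo $m=210|\rho|^2$. For each $p\le y$ not dividing $m$, sieve out the at most $10p$ classes with $p\mid STRD$. A class modulo $ml$ contains $N^2/(2m^2l^2)+O(N/(ml)+1)$ points with $0<a<b\le N$. So the fundamental lemma applies with level $N^{1/10}$. Summing over the classes compatible with $\rho$, we get
\begin{equation}\label{eq:sieve}
\P_N(\sigma^y=\rho)\ll\P(\sigma^y=\rho).
\end{equation}
The reverse bound holds if $y=N^{1/u}$ with $u\ge u_0$ fixed, since only $O(N^2/(ym^2)+N)$ points in each class have a common prime factor greater than $y$.

Let $\P_G$ be the probability measure proportional to $G\,\P$. For squarefree $l$, changing the types of the primes dividing $l$ to $0$ shows that $l$ divides $|\sigma|$ with $\P_G$-probability at most $\prod_{p\mid l}CK/p$, with $C$ absolute. So for fixed $A$ and $\alpha=10A/\log y$, the $\P_G$-mean of $|\sigma^y|^\alpha$ is at most $\prod_{p\le y}(1+CK(p^\alpha-1)/p)\ll_{A,K}1$. Hence
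\begin{equation}\label{eq:rankin}
\P_G(|\sigma^y|>N^{1/10})\ll_{A,K}e^{-A\log N/\log y}.
\end{equation}

For the upper bound, let $y=y(\sigma)$ be the least prime $p\le N^{1/u_0}$ with $|\sigma^p|>N^{1/10}$, or $N^{1/u_0}$ if there is none. Then $|\sigma^y|\le N^{1/5}$, and $y$ is determined by $\sigma^y$. Put $u=\log N/\log y$. Only $O(u)$ prime factors of $STRD$ exceed $y$. In the model, given $\sigma^y$, we have $\sigma=\sigma^y$ with probability $\gg u^{-10}$. By \eqref{eq:sieve} and then \eqref{eq:rankin},
\[\E_N(G)\ll\E\big(G(\sigma^y)K^{O(u)}\big)\ll\E\big(G(\sigma)u^{10}K^{O(u)}\big)\ll\E(G).\]

For the lower bound, take $y=N^{1/u}$, with $u$ fixed and so large that the probability in \eqref{eq:rankin} is at most $1/2$. Since $\E(G\mid\sigma^y)\ll G(\sigma^y)$, the reverse of \eqref{eq:sieve} gives
\[\E_N(G)\gg\E\big(G(\sigma^y)\mathbf 1_{|\sigma^y|\le N^{1/10}}\big)\gg\E(G).\qedhere\]
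\end{proof}

\subsection{Matrices of Legendre symbols}
We compare $M$ and $M_0$ with random matrices, in the spirit of \cite{HB,Smi}. The outcome, Proposition~\ref{prop:Z}, is a version of \cite[Theorem 2.7]{KS} for our family.

\begin{lemma}\label{lem:random}
Replace the symbols $[p/q]$ in the definition of $M$ by independent uniform elements of $\F_2$. For each integer $s\ge1$, the expectation of $|\ker M|^s$ is then $O_s(2^{s\mu(M)})$, uniformly in $h_1,\dots,h_4$.
\end{lemma}
\begin{proof}
We count matrices $A$ with $s$ columns such that $MA=0$. Let $R_i\subset\F_2^s$ be the span of the rows of $A$ indexed by $I_i$. There are $O_s(1)$ possibilities for these spaces, so we fix them. For $\{i,j,l\}=\{1,2,3\}$, put $r=\dim(R_1+R_2+R_3)$ and $c_i=r-\dim(R_j+R_l)$. Since $R_i\subset(R_i+R_j)\cap(R_i+R_l)$, we have $\dim R_i\le r-c_j-c_l$.

A row indexed by $J$ must lie in $R_3\cap(R_1+R_2)$, which has dimension $\dim R_3-c_3$. So there are at most $2^{\sum|I_i|\dim R_i-h_4c_3}$ candidates for $A$. For each one, choose at most $s$ indices in each $I_i$ whose rows span $R_i$. Condition on the entries of $M$ that involve no chosen index. The rows of $MA$ at the other indices are then independent, and a row indexed by $I_i$ is uniform on a coset of $R_j+R_l$. So $MA=0$ has probability $\ll_s2^{-\sum|I_i|(r-c_i)}$. The sum of the two exponents is at most
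\[c_1(h_1-h_2-h_3-h_4)+c_2(h_2-h_1-h_3-h_4)+c_3(h_3-h_1-h_2).\]
At most one bracket is positive and $0\le c_i\le s$, so this is at most $s\mu(M)$.
\end{proof}

\begin{proposition}\label{prop:Z}
For fixed $K\ge1$ and $x_1,\dots,x_6>0$, we have
\[\E_N\Big(K^Z\prod_{i=1}^6x_i^{n_i}\Big)\asymp(\log N)^{2x_1+2x_2+x_3+x_4+x_5-7}.\]
\end{proposition}
\begin{proof}
Removing one prime changes each of $\df(M)$ and $\df(M_0)$ by at most $2$. So the function is regular, and Lemma~\ref{lem:transfer} lets us work in the model. By Mertens' theorem in progressions, $\E(\prod x_i^{n_i})$ has the stated order. Let $\P'$ be the product measure proportional to $\prod x_i^{n_i}\,\P$. It suffices to prove that
\begin{equation}\label{eq:tail}
\P'(Z>n)\ll_Be^{-Bn}\quad\text{for every }B,
\end{equation}
uniformly in $N$. Below, $C$ denotes constants depending only on the $x_i$.

Divide the primes into blocks $(2^k,2^{k+1}]$, and let $k_0\ge1$. Call a prime of type $1,\dots,5$ \emph{isolated} if its block has $k\ge k_0$ and contains no other prime of nonzero type. Let $X$ be the number of remaining primes of nonzero type. For $s\geq1$, a block with $k\ge k_0$ contributes a factor $1+O_s(k^{-2})$ to the mean of $s^X$. So this mean is $O_s(k_0^{Cs})$.

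Condition on which blocks contain an isolated prime, and on the types and classes modulo $8$ of those primes. The blocks remain independent. The isolated prime in block $k$ has one of $O(1)$ distributions $\nu$. Each is supported on a class modulo $8$, with weights proportional to $p^{-1}+O(p^{-2})$. Put $\hat\nu(l)=\sum_p\nu(p)\leg pl$. We claim that
\begin{equation}\label{eq:nu}
\sum_l\frac{C^{\omega(l)}}l|\hat\nu(l)|\ll_Ak^{-A},
\end{equation}
where $l>1$ runs over odd squarefree $2^k$-smooth integers. Let $A'$ be large in terms of $A$. The range $l\le k^{A'}$ is covered by the Siegel--Walfisz theorem. The range $l>2^{k^2}$ contributes $\ll k^{O(1)}2^{-k}$, as we see by inserting the factor $2^{-k}l^{1/k}$. In the middle range, Theorem~\ref{thm:bilinear} gives $\sum|\hat\nu(l)|/l\ll k^{6-A'/6}$, while $\sum C^{2\omega(l)}/l\ll k^{O(1)}$. The claim follows by Cauchy--Schwarz.

Now reveal the blocks in increasing order. For an isolated prime $p$, consider the vector of symbols $[p/q]$, where $q$ runs over the earlier isolated primes. Its distance from uniform in total variation is at most $\sum|\hat\nu(l)|$, summed over the nontrivial products $l$ of those primes. Before conditioning, $l$ divides $|\sigma|$ with probability at most $C^{\omega(l)}/l$. So by \eqref{eq:nu} the expected distance is $O_A(k^{-A})$. Coupling one block at a time, we obtain uniform independent bits, independent of the conditioning, which agree with all these symbols outside an event of probability $O_A(k_0^{1-A})$. Interchanging $p$ and $q$ shifts a bit by an amount fixed by the conditioning.

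Lemma~\ref{lem:random} therefore applies to the submatrices of $M$ and $M_0$ on the isolated primes, outside this event. The quantity $Z$ exceeds the sum of their defects by at most $1+5X$. For $n\ge4$ and any integer $s\geq1$, Markov's inequality gives
\[\P'(Z>n)\ll_{s,A}s^{-n/20}k_0^{Cs}+k_0^{1-A}+2^{-sn/4}.\]
Take $k_0=e^{n/s}$. Choosing $s$ large, and then $A$ large, proves \eqref{eq:tail}.
\end{proof}

\subsection{Cancellation along the quartic form}
The notation introduced in the next proof is local to it.

\begin{proposition}\label{prop:cusp}
There is an absolute $\delta>0$ with the following property. Let $d,e,\lambda$ be as in Section~\ref{sec:hecke}, let $l\ge1$, and suppose $d,e,l\le N^\delta$. The sum of $\lambda(|D|)$ over the pairs in $\cA_N$ with a given class modulo $l$ and a given sign of $D$ is $O(N^{2-\delta})$.
\end{proposition}
\begin{proof}
Put $P=N^{2\delta}$. We write $A\lessapprox B$ for $A\ll P^{O(1)}B$, where the exponent is absolute, and we take $\delta$ small enough throughout. Let $k=\Q(\sqrt2)$, $\cO=\Z[\sqrt2]$ and $\epsilon=1+\sqrt2$. Superscripts $(1),(2)$ denote the real embeddings of $k$. The lattice $\cO$ is self-dual for the character $\ee(u+v\sqrt2)=\exp(2\pi iv)$ of $k\otimes\R$, and we give it covolume $1$.

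\emph{Step 1: passing to $k$.}
Let $L=k(\sqrt d)$, which has discriminant $(8d)^2$. Let $\Psi_L=\Psi\circ\Nm_{L/F}$, taken to be zero on ideals not prime to $2de$. For nonzero $w\in\cO$, put
\[\Lambda(w)=\sum_{\Nm_{L/k}\fA=(w)}\Psi_L(\fA),\]
and let $r(w)$ be the number of ideals in the sum. If $\fp$ has degree one and lies over an odd prime $p$, then $\Lambda(\fp^i)=\lambda(p^i)$.

Each map $w_\pm(a,b)=b\pm\epsilon a$ is an isomorphism $\Z^2\to\cO$, and $\Nm w_\pm=T\pm S$. On $\cA_N$, the elements $w_\pm$ have odd coprime norms and no rational prime factor. Hence $\lambda(|D|)=\Lambda(w_+)\Lambda(w_-)$.

We remove the condition $\gcd(a,b)=1$ by M\"obius inversion, and discard common divisors greater than $P$. The pairs with the given sign of $D$ lie in a triangle. We apply a smooth partition of unity at scale $N/P$, and discard the pieces within $O(N/P)$ of its boundary. These steps cost $N^{2+o(1)}/P$. We are left with $\lessapprox1$ sums
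\[\Sigma=\sum_{(a,b)\in\Z^2}f_+(w_+)f_-(w_-).\]
Each $f_\pm$ has the form $f(w)=\Lambda(w)\mathbf 1_{w\equiv w_0\bmod l'}\Phi(w/N)$ with $l'\le2P^2$. Here $\Phi$ is supported where $1/P\le|w^{(i)}|\le4$, and its derivatives of order $n$ are $O_n(P^n)$. It suffices to show that $\Sigma\lessapprox N^{2-1/72}$.

\emph{Step 2: theta series.}
Fix a smooth function $\Phi_0$ on $L\otimes\R=\R^4$, supported in $[1,2]^4$ and with Lebesgue integral $1$. Suppose that $\fA$ contributes to $f(w)$. The elements $\eta\in\fA$ with $\eta\equiv1\bmod2de$ form a coset of a lattice of covolume $c_0|\Nm w|$, where $c_0=8d(2de)^4$. The dual lattice is a fractional ideal. By taking norms, its nonzero vectors have length $\gg P^{-3/2}N^{-1/2}$. Poisson summation gives
\[\frac{c_0|\Nm w|}{P^8N^2}\sum_\eta\Phi_0\Big(\frac\eta{P^2\sqrt N}\Big)=1+O_A(P^{-A}).\]
Inserting the left side into the sum over $\fA$ replaces $f(w)$ by a function $\tilde f(w)=f(w)+O(N^{-10}r(w))$. This has a negligible effect on $\Sigma$.

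Write $(\eta)=\fA\fB$ and $\Nm_{L/k}\eta=\nu w$. Then $\Psi_L(\fA)=\overline{\Psi_L(\fB)}$, the element $\nu\in\cO$ generates $\Nm_{L/k}\fB$, and $P^4/4\le|\nu^{(i)}|\le4P^5$. So there are $\lessapprox1$ pairs $(\fB,\nu)$. Since $\eta\equiv1\bmod2$, we have $\eta=x_1+x_2\sqrt d$ with $\bx=(x_1,x_2)\in\cO^2$. It follows that
\[\Xi(\alpha)=\sum_w\tilde f(w)\ee(\alpha w)\]
is a sum of $\lessapprox1$ series
\[\Theta(\alpha)=\sum_{\bx\in\cO^2}\psi(\bx)\,\Omega(\bx/\sqrt N)\,\ee(\alpha\cQ(\bx)),\qquad\cQ(\bx)=\frac{x_1^2-dx_2^2}\nu.\]
The function $\psi$ is bounded by $1$ and is supported where $\cQ(\bx)\in\cO$. It is periodic modulo a rational integer $\ell\lessapprox1$ divisible by $2d\nu$. The function $\Omega$ is supported in a ball of radius $\lessapprox1$, and its derivatives of order $n$ are $\ll_nP^{O(1+n)}$.

Let $h,q\in\cO$ be coprime with $q\neq0$, and expand
\[\psi(\bx)\ee(h\cQ(\bx)/q)=\sum_{\bm\bmod q\ell}g(\bm)\,\ee\Big(\frac{\bm\cdot\bx}{q\ell}\Big).\]
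By Poisson summation,
\begin{equation}\label{eq:poisson}
\begin{gathered}
\Theta\Big(\frac hq+\beta\Big)=\sum_{\bm\in\cO^2}g(\bm)I_\beta\Big(\frac\bm{q\ell}\Big),\\
I_\beta(\xi)=\int\Omega(\bx/\sqrt N)\,\ee(\beta\cQ(\bx)+\xi\cdot\bx)\,d\bx.
\end{gathered}
\end{equation}

\emph{Step 3: a uniform bound.}
We show that
\begin{equation}\label{eq:wilton}
\Xi(\alpha)\lessapprox N\quad\text{for all }\alpha\in k\otimes\R.
\end{equation}
By Minkowski's theorem, $\alpha=h/q+\beta$ with $q^{(i)}\ll N^{1/2}$ and $(q\beta)^{(i)}\ll N^{-1/2}$. We make $h,q$ coprime by dividing by a greatest common divisor whose two embeddings have comparable size. Put $B_i=1+N|\beta^{(i)}|$ and $\rho_i=|q^{(i)}|B_i/\sqrt N$, so that $\rho_i\ll1$.

On each class modulo $\ell$, the average defining $g(\bm)$ is a Gauss sum modulo $q$ with quadratic part $h\ell^2\cQ$. The associated bilinear form has a radical of size $\lessapprox1$, so squaring gives $g(\bm)\lessapprox|\Nm q|^{-1}$. The phase in $I_\beta$ is diagonal in the four real coordinates. The second derivative test and integration by parts give
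\[I_\beta(\xi)\lessapprox N^2\prod_{i=1}^2B_i^{-1}\big(1+\sqrt N|\xi^{(i)}|/B_i\big)^{-6}.\]
If $\bm\ne0$, then $|\bm^{(1)}||\bm^{(2)}|\ge1$. So its term in \eqref{eq:poisson} is
\[\lessapprox\frac N{\rho_1\rho_2}\prod_{i=1}^2\Big(1+\frac{|\bm^{(i)}|}{\rho_i}\Big)^{-6}\ll N(1+|\bm|)^{-5},\]
and these terms sum to $\lessapprox N$.

Let $\Xi_0$ be the sum of the terms $\bm=0$ over all the series $\Theta$. Repeat Step~2 with $tN$ in place of $N$, keeping $P$ and $\Phi$ fixed. This does not change $\psi$, $\Omega$ or $\cQ$. Call the resulting function $\Xi^{[t]}$. By convergence of Riemann sums, $\Xi_0=\lim_{t\to\infty}t^{-2}\Xi^{[t]}(h/q+\beta/t)$. An ideal has $O(\log P)$ generators in the support of $\Phi(w/(tN))$. Summing over ideals, we obtain
\[\Xi_0\lessapprox N^2\limsup_{X\to\infty}\frac1X\sum_{\Nm(w)\le X}\big(|\Lambda(w)|+N^{-10}r(w)\big).\]
The mean of $r$ is the residue of the zeta function of $L$, which is $\lessapprox1$. By \eqref{eq:lambda}, $|\Lambda(\fp)|$ equals $2$ on a set of primes of $k$ of density $1/4$, and it vanishes at the other primes of degree one. The standard upper bound for nonnegative multiplicative functions gives $\sum|\Lambda(w)|\ll_{d,e}X(\log X)^{-1/2}$. So $|\Lambda|$ has mean zero and $\Xi_0\lessapprox N^{-8}$, which proves \eqref{eq:wilton}.

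\emph{Step 4: the circle method.}
Put $\alpha_\pm(\theta)=\theta_1\pm\epsilon^{-1}\theta_2$. We have $\ee(\alpha_\pm(\theta)w_\pm)=\exp(\pm2\pi i(a\theta_1+b\theta_2))$. So, with $\tilde f_\pm$ in place of $f_\pm$,
\[\Sigma=\int_{\R^2/\Z^2}\Xi_+(\alpha_+(\theta))\,\Xi_-(\alpha_-(\theta))\,d\theta.\]
Let $Q_1=N^{9/108}$, $Q_2=N^{64/108}$ and $Q=Q_1Q_2$. Let $q=p_1p_2$ run over the products of primes $p_i\in(Q_i,2Q_i]$ that are inert in $k$. Let $c$ run over the primitive vectors in $(\Z/q\Z)^2$. The number of pairs $(q,c)$ is $\mathcal L\asymp Q^3/(\log N)^2$. Fix a smooth compactly supported function $\varpi\ge0$ on $\R^2$ with integral $1$, and put
\[J(\theta)=\frac{N^2}{\mathcal L}\sum_{q,c}\sum_{n\in\Z^2}\varpi\big(N(\theta+n-c/q)\big).\]
This has mean $1$, and its Fourier coefficient at $n\in\Z^2$ is
\[\frac{\hat\varpi(n/N)}{\mathcal L}\prod_{i=1}^2\sum_{p_i}\big(p_i^2\mathbf 1_{p_i\mid n}-1\big).\]
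For every integer $s\ge1$, the sum of $|\hat\varpi(n/N)|^2$ over nonzero $n\in s\Z^2$ is $O(N^2/s^2)$. By Parseval's identity,
\[\|J-1\|_2^2\ll\frac{N^2}{\mathcal L^2}\prod_{i=1}^2\Big(Q_i^2+\sum_{p_i,p_i'}\frac{Q_i^4}{\operatorname{lcm}(p_i,p_i')^2}\Big)\lessapprox\frac{N^2}{Q^3}=N^{-1/36}.\]
By \eqref{eq:wilton}, inserting $J$ into the integral changes $\Sigma$ by $\lessapprox N^{2-1/72}$. So it suffices to bound
\[\Sigma'=\frac1{\mathcal L}\sum_{q,c}\prod_\pm\Theta_\pm\Big(\frac{\alpha_\pm(c)}q+\beta_\pm\Big)\]
for two series $\Theta_\pm$ as above, with a common period $\ell$, and for $\beta_\pm\ll1/N$.

\emph{Step 5: the dual sum.}
The integer $q$ is prime to $\ell$, and $\alpha_\pm(c)$ is a unit modulo $q$. Since $d$ is a square in $\cO/p_i\cO=\F_{p_i^2}$, the form $x_1^2-dx_2^2$ is hyperbolic modulo $q$. Completing the square, we get
\[g_\pm(\bm)=\frac{\hat\psi_\pm(\bar q\bm)}{q^2}\,\ee\bigg(\frac{\overline{4d\ell^2\alpha_\pm(c)}\,n_\pm(\bm)}q\bigg),\qquad n_\pm(\bm)=\nu_\pm(m_2^2-dm_1^2).\]
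Here the bars denote inverses modulo $\ell$ and $q$ respectively, and the Fourier coefficients $\hat\psi_\pm$ are bounded by $1$. For $\bm=(\bm_+,\bm_-)\in\cO^4$, write $n_\pm=n_\pm(\bm_\pm)$ and
\[K_p(\bm)=\sum_{c\in\F_p^2\setminus\{0\}}\ee\bigg(\frac{n_+\overline{\alpha_+(c)}+n_-\overline{\alpha_-(c)}}p\bigg).\]
A rational unit in the phase can be absorbed by rescaling $c$. So \eqref{eq:poisson} and the Chinese remainder theorem give
\[\Sigma'=\frac1{\mathcal L}\sum_{p_1,p_2}\frac1{q^4}\sum_{\bm\in\cO^4}K_{p_1}(\bm)K_{p_2}(\bm)\prod_\pm\hat\psi_\pm(\bar q\bm_\pm)I_{\beta_\pm}\Big(\frac{\bm_\pm}{q\ell}\Big).\]
Each integral is $\lessapprox N^2$. By integration by parts, we may restrict to $|\bm|\le H$, where $H=P^CQ/\sqrt N=P^CN^{19/108}$ for an absolute $C$. The term $\bm=0$ contributes $\lessapprox N^4/Q^4\le N^{4/3}$.

The phase in $K_p$ is $u_+(c)/\Nm\alpha_+(c)+u_-(c)/\Nm\alpha_-(c)$, where $u_\pm$ is a linear form over $\F_p$ that is zero only if $p\mid n_\pm$. The forms $\Nm\alpha_\pm(c)=c_1^2\mp2c_1c_2-c_2^2$ are irreducible and not proportional modulo $p$. So the cubic form $u_+\Nm\alpha_-+u_-\Nm\alpha_+$ is nonzero unless $p$ divides both $n_+$ and $n_-$. If it has $s$ zeros in $\P^1(\F_p)$, then summing over each line through the origin gives $K_p=sp-(p+1)$. Thus
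\begin{equation}\label{eq:Kp}
|K_p(\bm)|\le2p\quad\text{unless }p\mid n_+\text{ and }p\mid n_-.
\end{equation}
If $0<|\bm|\le H$, then one of $n_\pm$ is nonzero, because $d$ is not a square in $k$. Its embeddings are $\lessapprox H^2$, and hence smaller than $Q_2$. Therefore $K_{p_2}(\bm)\ll Q_2$.

The saving comes from $p_1$. As $\bm$ varies modulo $p$, the mean of $K_p$ is $(p^2-1)/p^4$, by the same Gauss sums. The exceptional case of \eqref{eq:Kp} has probability at most $4/p^4$, so the mean of $K_p^2$ is $O(p^2)$. Take a nonnegative Schwartz majorant of $|\bm|\le H$ whose Fourier transform is supported within $O(1/H)$ of the origin. Since $Q_1^2=o(H)$, Poisson summation modulo $p_1p_1'$ leaves only the zero frequency. For any set $\mathcal P$ of the primes $p_1$, this gives
\[\sum_{|\bm|\le H}\Big|\sum_{p_1\in\mathcal P}K_{p_1}(\bm)\Big|^2\ll H^8Q_1^3.\]

Finally, fix $p_2$ and the class of $p_1$ modulo $\ell$, which fixes the factors $\hat\psi_\pm$. As a function of $p_1$, the weight $q^{-4}\prod_\pm I_{\beta_\pm}$ is $\lessapprox N^4/Q^4$, and its derivative is $\lessapprox N^4/(Q^4Q_1)$. Partial summation and Cauchy--Schwarz give
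\[\Sigma'\lessapprox N^{4/3}+\frac{Q_2}{Q^3}\cdot\frac{N^4}{Q^4}\cdot Q_2\cdot H^8Q_1^{3/2}\lessapprox Q^3Q_1^{-1/2}=N^{2-1/72}.\qedhere\]
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The average size of the \texorpdfstring{$2$}{2}-Selmer group is bounded}
For fixed $x>0$ and $K\ge1$, Proposition~\ref{prop:Z} shows that $\E_N(x^tK^Z)$ has the order of a power of $\log N$, with the following exponents.
\begin{equation}\label{eq:exponents}
\begin{array}{|c|c|c|c|}
\hline
t&t_0&t_1\text{ or }t_2&t_0+t_3\text{ or }t_0+t_4\\ \hline
\text{Exponent}&2x+4/x-6&2x+5/x-7&x^2+4/x^2-5\\ \hline
\end{array}
\end{equation}
The same exponents hold with $K^{-n_6}$ in place of $K^Z$.

\begin{theorem}\label{thm:two}
For every real $\kappa\ge1$, we have $\E_N(|\Sel_2(E)|^\kappa)\asymp_\kappa(\log N)^{2^{\kappa+1}+2^{2-\kappa}-6}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cassels} and Lemma~\ref{lem:first},
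\[2^{t_0-O(1+n_6)}\le|\Sel_2(E)|\le2^{\max(0,t_0,t_1,t_2)+O(Z)}.\]
Apply \eqref{eq:exponents} with $x=2^\kappa\geq2$. The first exponent is nonnegative and exceeds the second.
\end{proof}

\subsection{The second descent on average}
Fix $j\in\{1,2\}$ and keep the notation of Section~\ref{sec:second}. For fixed $x,K\ge1$, we have
\begin{equation}\label{eq:Y}
\E_N(x^{t_j}K^Y)\le(\log N)^{2x+5/x-7+o(1)}.
\end{equation}
Indeed, by Cauchy--Schwarz it suffices to bound the means of $x^{t_j}K^{2Z}$ and $x^{t_j}K^{2(Y-Z)}$. The first is given by \eqref{eq:exponents}. For the second we use Lemma~\ref{lem:transfer}. In the model, the weight on the primes above $z$ costs a factor $(\log N/\log z)^{O(1)}=(\log N)^{o(1)}$.

Let $\bm=(m_1,m_2,m_3,m_4)$ be the $z$-smooth parts of $U,V,R,|D|$. Put $t=\omega(m_1)-\omega(m_2m_3m_4)$, so that $t=t_j+O(Y)$.

\begin{proposition}\label{prop:K}
For fixed $x\ge1$, we have $\E_N(x^t|\cK|)\le(\log N)^{2x+5/x-7+o(1)}$.
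\end{proposition}
\begin{proof}
Call a quantity \emph{negligible} if it is $O_A((\log N)^{-A})$ for every $A$. Let $\delta$ be as in Proposition~\ref{prop:cusp}. By Rankin's trick, a negligible proportion of the integers up to any bound have $z$-smooth part greater than $N^{\delta/30}$. The same holds for those divisible by the square of a prime greater than $z$.

The form $STRD$ has four linear and three quadratic factors. On $\cA_N$, a linear factor takes a given value $O(N)$ times, and a quadratic factor takes the value $n$ at most $O(\tau(|n|)\log N)$ times. By H\"older's inequality, every fixed moment of $\tau(|STRD|)$ is therefore $\ll(\log N)^{O(1)}$. Likewise, a negligible proportion of pairs have $D_1$ not squarefree or $m_1m_2m_3m_4>N^{\delta/4}$. All the quantities below are bounded by $\tau(|STRD|)^{O(1)}$, so these pairs can be added or removed with negligible error.

Apply Lemma~\ref{lem:K}. The term $3\tau(D_1)\le3\cdot2^Y$ is covered by \eqref{eq:Y}. It remains to show that
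\[\E_N\Big(\sum_{d,e}G_{d,e}(\bm)\zeta_{d,e}\lambda_{d,e}(|D|)\Big),\qquad G_{d,e}(\bm)=\frac{x^t\,\mathbf 1_{d,e\in W}}{|W|\tau(m_4)},\]
is negligible, where $d,e>1$ are distinct. Both $W$ and $t$ are defined in terms of $\bm$ alone, and the definitions make sense for any tuple of pairwise coprime positive integers. By M\"obius inversion,
\[G_{d,e}(\bm)=\sum_{l_i\mid m_i}G'_{d,e}(l_1,l_2,l_3,l_4).\]
Here $G'_{d,e}$ vanishes unless $d$ and $e$ divide $l_1$. With $l=l_1l_2l_3l_4$, we have $\sum_{d,e}|G'_{d,e}|\le(8x)^{\omega(l)}$.

Terms with $l>N^{\delta/4}$ occur only for the exceptional pairs above. For the other terms, the conditions $l_i\mid m_i$ and the value of $\zeta_{d,e}$ depend only on the sign of $D$ and on $(a,b)$ modulo $l$. By Proposition~\ref{prop:cusp}, these terms contribute
\[\ll N^{-\delta}\sum_{l\le N^{\delta/4}}l^2(32x)^{\omega(l)}\ll N^{-\delta/5}.\qedhere\]
\end{proof}

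\subsection{The average size of the \texorpdfstring{$4$}{4}-Selmer group is bounded}

\begin{theorem}\label{thm:four}
For every real $\kappa\ge1$, we have
\[\E_N\left(|\Sel_4(E)|^\kappa\right)\asymp_\kappa(\log N)^{4^\kappa+4^{1-\kappa}-5}.\]
In particular, the average size of the $4$-Selmer group is bounded in the $(2,8)$-torsion family, and every moment of order greater than $1$ tends to infinity.
\end{theorem}
\begin{proof}
Put $\rho=4^\kappa+4^{1-\kappa}-5=4^{-\kappa}(4^\kappa-1)(4^\kappa-4)$. This is zero for $\kappa=1$ and positive for $\kappa>1$. Since $\phi_3\phi_0$ has degree $4$, we have
\[|\Sel_4(E)|\gg\cT(\phi_3)\cT(\phi_0)\ge2^{t_0+t_3-O(1+n_6)}.\]
The lower bound follows from \eqref{eq:exponents} with $x=2^\kappa$.

For the upper bound, \eqref{eq:exact} and Lemma~\ref{lem:first} give
\begin{equation}\label{eq:trivial}
|\Sel_4(E)|\le|\Sel_2(E)|^2\le4^{\max(0,t_0,t_1,t_2)}2^{O(Z)}.
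\end{equation}
By Proposition~\ref{prop:Z}, the curves with $t_0,t_1,t_2\le0$ contribute $O(1)$.

Suppose that $t_j>0$ for some $j\in\{0,1,2\}$. Then $\mu(M)=t_j$, so $\dim\Sel_{\phi_j}(E)\le t_j+O(Z)$. Theorem~\ref{thm:cassels} now gives $\dim\Sel_{\hat\phi_j}(E_j)=O(Z)$. Applying \eqref{eq:exact} to the factorization $[4]=\hat\phi_j\circ[2]\circ\phi_j$, we get
\begin{equation}\label{eq:factor}
|\Sel_4(E)|\le2^{t_j+O(Z)}|\Sel_2(E_j)|.
\end{equation}

If $j=0$, then Lemma~\ref{lem:first} bounds this by $2^{\max(t_0,\,t_0+t_3,\,t_0+t_4)+O(Z)}$. Put $w=2^\kappa+2^{1-\kappa}\ge3$. The relevant exponents in \eqref{eq:exponents} are $2(w-3)$ and $(w+3)(w-3)=\rho$. So these curves contribute $O((\log N)^\rho)$.

Now let $j\in\{1,2\}$, and fix a small $\varepsilon>0$. By \eqref{eq:trivial} and \eqref{eq:Y}, the curves with $Y>\varepsilon\log\log N$ contribute at most $(\log N)^{2\cdot4^\kappa-\varepsilon\log K}$, for every fixed $K\geq1$. This is $o(1)$ if $K$ is large.

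For the remaining curves, we bound $|\Sel_4(E)|^{\kappa-1}$ by \eqref{eq:trivial}. We bound the last factor $|\Sel_4(E)|$ by \eqref{eq:factor} and Lemma~\ref{lem:second}. With $x=4^\kappa/2$, this gives
\[|\Sel_4(E)|^\kappa\le2^{O(Y)}x^t|\cK|\le(\log N)^{O(\varepsilon)}x^t|\cK|.\]
The exponent in Proposition~\ref{prop:K} is
\[2x+\frac5x-7=\rho+\frac6{4^\kappa}-2\le\rho-\frac12.\]
So for small enough $\varepsilon$, these curves contribute $o((\log N)^\rho)$.
\end{proof}

\end{document}
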